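\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\D}{\,\mathrm d}
\newcommand{\I}{\mathrm i}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Dom}{\mathcal D}
\newcommand{\un}{\mathsf u}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{frontmatter}

\title{Spectral and distance zeta functions of Brownian drums and Brownian traces}
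\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the singularities of the fractal zeta functions of Brownian motion and use them to count eigenvalues. Let $A$ be the trace of a planar Brownian motion, and let $\Omega$ be a disc with $A$ removed. We prove that the tube zeta function of $A$ and the spectral zeta function of $\Omega$ continue holomorphically to the half-plane $\{\re s>1\}$ slit along $(1,2]$. The first has a random analytic jump $\mu$ across the slit. The jump of the second is $\mu$ times an explicit deterministic factor. From this we derive a Weyl--Berry law for $\Omega$: up to an error $O(\lambda^{1-\eta})$, the eigenvalue counting function is the Weyl term minus an integral of powers of $\lambda$ over the slit. In particular, it has an expansion to all orders in $1/\log\lambda$, with second term $-\lambda/(2\log\lambda)$. We also prove that the line $\{\re s=1\}$ is a natural boundary for both zeta functions, and for the distance zeta function of the Brownian trace in $\R^N$ for every $N\ge2$. Thus Brownian traces are hyperfractal, and the continuation stops exactly at half of their dimension. All the results hold almost surely.
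\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}

This article is concerned with the complex dimensions of the Brownian trace, and with their role in the vibrations of a drum bounded by it. Lapidus, Radunovi\'c and \v Zubrini\'c \cite{LRZ1,LRZ2} attach to a compact set $A\subset\R^N$ the \emph{distance} and \emph{tube zeta functions}
\begin{equation}\label{zetas}
\zeta_A(s)=\int_{A_\delta}d(x,A)^{s-N}\D x,\qquad
\tilde\zeta_A(s)=\int_0^\delta \e^{s-N-1}|A_\e|\D\e ,
\end{equation}
where $A_\e$ is the $\e$-neighborhood of $A$. Their poles are the complex dimensions of $A$, and $A$ is called \emph{hyperfractal} if these functions have a natural boundary \cite[Section 4.4]{LRZ1}. The hyperfractals described there are built for the purpose from infinitely many Cantor sets.

The theory grew out of the Weyl--Berry problem \cite{Ber,BC,Lap}, which asks how a fractal boundary governs the remainder in Weyl's law. In dimension one there is a complete answer: the spectral zeta function of a fractal string is its geometric zeta function times a universal factor \cite{LP,LvF}. In higher dimensions the Minkowski content does not determine the second term, even for simply connected planar drums \cite{Cex}. One would therefore like to know natural drums for which geometry and spectrum are still tied together by their zeta functions. We show that the Brownian drum is one of them.

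Let $A=B[0,1]$ be the trace of a planar Brownian motion, $U$ an open disc containing $A$, and $\Omega=U\setminus A$. Let $\Nn_\Omega(\lambda)$ count the Dirichlet eigenvalues $\lambda_j\le\lambda$ of $\Omega$, and put $\zeta_\Omega(s)=\sum_j\lambda_j^{-s/2}$. We construct a random holomorphic function $\mu$ on the unit disc, with $\mu(0)=\pi$, such that
\[
\tilde\zeta_A(s)=-\mu(2-s)\log(s-2)+(\text{a holomorphic function})
\]
near $(1,2]$. There are no other singularities in $\{\re s>1\}$. Let $\kappa(a)$ be the $a$-th moment of the logarithmic capacity of a Brownian loop of duration $2$. Our main results are that, almost surely,
\begin{equation}\label{factor}
\zeta_\Omega(s)-\frac{|U|}{2\pi(s-2)}+\frac{\kappa(2-s)}{2\pi\Gamma(s/2)}\,\tilde\zeta_A(s)
\quad\text{is holomorphic on }\{\re s>1\},
\end{equation}
that for a constant $\eta>0$
\begin{equation}\label{WB}
\Nn_\Omega(\lambda)=\frac{\lambda}{4\pi}\bigg(|U|-\int_0^{1/2}\frac{\kappa(a)\mu(a)}{\Gamma(2-a/2)}\,\lambda^{-a/2}\D a\bigg)+O(\lambda^{1-\eta}),
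\end{equation}
and that neither zeta function can be continued across any point of $\{\re s=1\}$. The last statement also holds for $\zeta_A$ in every dimension $N\ge3$. General remainder estimates \cite{NS} give only $O(\lambda/\log\lambda)$ for the difference between $\Nn_\Omega$ and the Weyl term. We have not found even the second term of \eqref{WB} in the literature.

The closest earlier work is Le Gall's expansion \cite{LG3} of the area of the planar Wiener sausage to all orders in $1/\log(1/\e)$. Its coefficients are renormalized self-intersection local times. An expansion in logarithms does not continue \eqref{zetas} past $\{\re s=2\}$, and our first step is to sum it with a power saving. The function $\mu$ is akin to the Brownian multiplicative chaos of \cite{BBK,AHS,Jeg}, whose power series for loop soups is studied in \cite{JLQ}; we do not use that theory. The link between heat traces and sausages goes back to Kac \cite{Kac}. The leading order of the heat content outside a Brownian path was found by van den Berg, Bolthausen and den Hollander \cite{BBH}. First-order laws for the small components of $\R^2\setminus A$ are proved in \cite{Mou,LG4,Wer,Gui}. On the line, zeta functions and spectra of random fractal strings are studied in \cite{HL,CCH}. Natural boundaries are classical for series with independent coefficients \cite{Kah}. Here the required independence has to be extracted from the path.

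\subsection{Contents}
In Section \ref{sec:cross} we condition on the path outside a small disc. The probability that the path comes much closer to the center is then, up to a small error, a polynomial in an inverse logarithm. These polynomials form a martingale, which we bound for complex values of the variable (Lemma \ref{mart}).

In Section \ref{sec:geom} we construct $\mu$, prove a tube formula that is uniform in the shape of the sausage (Theorem \ref{sausage}), and continue the geometric zeta functions (Theorem \ref{geom}).

Section \ref{sec:drum} treats the drum. The factorization \eqref{factor} is Theorem \ref{spec}, and the Weyl--Berry law \eqref{WB} is Theorem \ref{weyl}. The heat trace alone does not give \eqref{WB}. We also need to know that every local statistic of the trace is nearly analytic as a function of the scale (Lemma \ref{analytic}).

The natural boundaries are obtained in Section \ref{sec:nat}; see Theorem \ref{natural}.

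\subsection{Notation}
Throughout, $B$ is a standard Brownian motion started at $0$, $|E|$ is Lebesgue measure, and $D(x,r)$ is an open ball. We write $\|\cdot\|_2$ for the norm in $L^2(\Pp)$. Logarithmic capacity is normalized by $\capa\overline D(0,r)=r$. Positive constants $c$ and $C$ may change from line to line. We put
\[
\Dom:=\{\re s>1\}\setminus(1,2].
\]
Changing $\delta$ alters the functions \eqref{zetas} by entire functions, and we take $\delta=1$ unless we say otherwise. By \cite[Section 3.1]{LRZ1},
\begin{equation}\label{funceq}
\zeta_A(s)=|A_1|+(N-s)\tilde\zeta_A(s).
\end{equation}

It is convenient to stop the planar motion at an independent exponential time $T$ of rate $m^2/2$, where $m=2e^{-\gamma}$ and $\gamma$ is Euler's constant. We then say that the motion is \emph{killed} at time $T$. Theorems \ref{geom}, \ref{spec}, \ref{weyl} and \ref{natural} are stated for $A=B[0,1]$. \emph{In the rest of Sections \ref{sec:cross}--\ref{sec:drum}, including the planar proofs, $A=B[0,T]$.} This is harmless. Indeed, $T^{-1/2}B[0,T]$ has the law of $B[0,1]$, and the conclusions are preserved when $A$ is replaced by $cA$ and $\mu(a)$ by $c^{2-a}\mu(a)$.

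\section{Crossings of small annuli and their martingales}\label{sec:cross}

In this section we decompose the planar path near a point and obtain the estimates on which Sections \ref{sec:geom} and \ref{sec:drum} rest.

\subsection{Definition of the crossings}
Let $K_0$ and $I_0$ be the modified Bessel functions, and put $\psi(x):=K_0(m|x|)$. Our choice of $m$ gives $K_0(mr)=\log(1/r)+O(r^2\log(1/r))$ as $r\to0$. For $r<|x|$,
\begin{equation}\label{hitdisc}
\Pp\big(A\cap\overline D(x,r)\ne\emptyset\big)=\psi(x)/K_0(mr).
\end{equation}
In particular, this probability is at most $C\psi(x)$ for all $x$ and all $r\le1$. Both $\psi$ and $\sqrt\psi$ are integrable. Below, $n$ is always a large integer, and
\[
\rho_n:=e^{-n},\qquad X_n:=\{x:|x|>\rho_n\},\qquad c_n:=\frac{K_0(m\rho_n)}{I_0(m\rho_n)}=n+o(1).
\]

\begin{defn}
Let $x\in X_n$. The \emph{$n$-crossings at $x$} are the successive pieces of the path that begin on $\partial D(x,\rho_{n+1})$ and end on reaching $\partial D(x,\rho_n)$ or being killed. Their number is $J_n(x)$. The $j$-th crossing has endpoints $(y_j,y_j')$, with $y_j'=\dagger$ if it is killed. The $\sigma$-field $\G_n^x$ is generated by these endpoints and by the remaining pieces of the path, each with its own clock.
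\end{defn}

By the strong Markov property, given $\G_n^x$ the crossings are independent, and each is a killed Brownian motion conditioned on its endpoints. Also $\G_n^x\subset\G_{n+1}^x$. From $\partial D(x,\rho_n)$, a new crossing begins with probability $K_0(m\rho_n)/K_0(m\rho_{n+1})\le1-c/n$. Hence $\Pp(J_n(x)\ge j)\le Cn^{-1}\psi(x)(1-c/n)^{j-1}$. Consequently there is $c_*>0$ such that
\begin{equation}\label{Jmom}
\E\big[J_n(x)^2e^{c_*J_n(x)/n}\big]\le Cn\,\psi(x).
\end{equation}

\begin{lemma}\label{cancel}
Let $Y(x)$, $x\in\R^2$, be a measurable random field with $\E|Y(x)|^2\le b^2\psi(x)$. Suppose that for $x\in X_n$, $Y(x)$ is a function of the $n$-crossings at $x$. Then
\[
\bigg\|\int_{\R^2}Y(x)\D x-\int_{X_n}\E[Y(x)\mid\G_n^x]\D x\bigg\|_2\le Cbe^{-n}.
\]
\end{lemma}

\begin{proof}
The complement of $X_n$ contributes at most $b\int_{|x|\le\rho_n}\sqrt\psi\le Cb\rho_n$. On $X_n$ put $Y'(x)=Y(x)-\E[Y(x)\mid\G_n^x]$, which is again a function of the $n$-crossings at $x$. If $|x-x'|>2\rho_n$, the crossings at $x'$ are $\G_n^x$-measurable, so $Y'(x)$ and $Y'(x')$ are orthogonal. Therefore $\|\int_{X_n}Y'\|_2^2\le4\pi\rho_n^2b^2\int\psi$.
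\end{proof}

\subsection{Conditional hitting probabilities}
Fix $x\in X_n$, and consider the motion killed at time $T$ or on leaving $D(x,\rho_n)$. Let $G$ be $\pi$ times its Green function. Then $G(x,u)=g(|u-x|)$, where
\[
g(r):=K_0(mr)-c_nI_0(mr),\qquad g(\rho_{n+1})=1+o(1).
\]
Let $h(u,\cdot)$ be the density of the exit law from $u$, on $\partial D(x,\rho_n)\cup\{\dagger\}$, with respect to the exit law from $x$. For $|u-x|\le\rho_{n+1}$,
\begin{equation}\label{harnack}
c\le h(u,y')\le C,\qquad h(u,y')=1+O(|u-x|/\rho_n).
\end{equation}
For $y'$ on the circle this is Harnack's inequality. For $y'=\dagger$ it follows from the formula $h(u,\dagger)=(I_0(m\rho_n)-I_0(m|u-x|))/(I_0(m\rho_n)-1)$.

We give the $j$-th crossing the \emph{weight} $w_j:=g(\rho_{n+1})/h(y_j,y_j')$, which lies in $[c,C]$. For complex $t\ne c_n$ we define
\begin{equation}\label{Qdef}
Q_n(x,t):=1-\prod_{j=1}^{J_n(x)}\Big(1-\frac{w_j}{t-c_n}\Big),
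\end{equation}
and we set $Q_n(x,t):=0$ for $x\notin X_n$.

\begin{lemma}\label{hitting}
There is $\delta_0>0$ with the following property. Let $x\in X_n$ and $\delta\le\delta_0$. Let $F\subset\overline D(x,\delta\rho_n)$ be compact and nonpolar, and put $t=-\log\capa F$. Then
\[
\big|\Pp(A\cap F\ne\emptyset\mid\G_n^x)-Q_n(x,t)\big|\le C\delta J_n(x).
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the exit time of $D(x,\rho_n)$. For $u,v\in F$,
\[
G(u,v)=K_0(m|u-v|)-\E_u\big[K_0(m|B_\tau-v|);\,\tau<T\big]=\log\frac1{|u-v|}-c_n+O(\delta).
\]
The reciprocal of the mass of the $G$-equilibrium measure $\pi_F$ of $F$ is the least $G$-energy of a probability measure on $F$ (see \cite{PS}). It therefore equals $t-c_n+O(\delta)$. Note that $t-c_n\ge\log(1/\delta)-1$.

For $y\in\partial D(x,\rho_{n+1})$ and $u\in F$, Harnack's inequality gives $G(y,u)=g(\rho_{n+1})(1+O(\delta))$. So a crossing from $y$ hits $F$ with probability
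\[
\int G(y,u)\,\pi_F(\mathrm du)=\frac{g(\rho_{n+1})}{t-c_n}+O(\delta).
\]
By the strong Markov property and \eqref{harnack}, conditioning on the exit point $y'$ multiplies this by $(1+O(\delta))/h(y,y')$. Thus the $j$-th crossing hits $F$ with conditional probability $w_j/(t-c_n)+O(\delta)$. If $\delta_0$ is small, then $w_j/(t-c_n)\in[0,1]$, and the lemma follows from conditional independence.
\end{proof}

\subsection{The martingale in the complex domain}
The next lemma controls $Q_n$ outside a circle of radius only slightly larger than $n$. This radius is what produces the line $\{\re s=1\}$.

\begin{lemma}\label{mart}
Let $0<\vartheta\le1/2$. For $n\ge n_0(\vartheta)$ and $x\in X_n$, the following hold.

\smallskip
$(a)$ If $|t|\ge(1+\vartheta)n$, then $\E|Q_n(x,t)|^2\le C_\vartheta\,\psi(x)$.

\smallskip
$(b)$ If $|t|\ge(1+\vartheta)(n+1)$, then $\E[Q_{n+1}(x,t)\mid\G_n^x]=Q_n(x,t)$.
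\end{lemma}

\begin{proof}
By \eqref{Jmom}, the functions $t\mapsto\E[YQ_n(x,t)]$, with $Y$ bounded, are holomorphic near $t=\infty$. A function that is holomorphic at $\infty$ and is $O(e^{-t})$ along the positive axis vanishes identically. Apply Lemma \ref{hitting} to $F=\overline D(x,e^{-t})$ and let $t\to+\infty$. With \eqref{hitdisc}, this gives $\E Q_n(x,t)=\psi(x)/t$ for large $|t|$. With the tower property, it gives $(b)$ for large $|t|$.

In the variable $u=1/(c_n-t)$, the first of these identities reads
\begin{equation}\label{gen}
\E\prod_j(1+w_ju)=1+\frac{\psi(x)u}{1-c_nu}.
\end{equation}
Both sides are power series with nonnegative coefficients. Hence \eqref{gen} holds for all $u\in[0,1/c_n)$.

Now let $|t|\ge(1+\vartheta)n$ and $u=1/(c_n-t)$. Since $1-c_nu=-tu$, we have for large $n$
\[
2c_n\re u=1-(|t|^2-c_n^2)|u|^2\le1-\frac{|t|-c_n}{|t|+c_n}\le1-\frac\vartheta3 .
\]
Also $c_nw_j|u|^2\le C/(\vartheta^2n)\le\vartheta/12$. Therefore
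\[
|1+w_ju|^2=1+w_j\big(2\re u+w_j|u|^2\big)\le1+w_jv,\qquad v:=\frac{1-\vartheta/4}{c_n}.
\]
Since $Q_n$ vanishes when $J_n=0$, formula \eqref{gen} at $v$ gives
\[
\E|Q_n(x,t)|^2\le4\,\Pp(J_n(x)\ge1)+\frac{2\psi(x)v}{1-c_nv}\le C_\vartheta\psi(x).
\]
This is $(a)$. By $(a)$ with $\vartheta/2$ in place of $\vartheta$, the functions $\E[Y(Q_{n+1}-Q_n)]$ are holomorphic on $\{|t|>(1+\vartheta/2)(n+1)\}$. So $(b)$ follows by analytic continuation.
\end{proof}

\section{Distance and tube zeta functions of Brownian traces}\label{sec:geom}

We now integrate the martingales over $x$ and invert a Laplace transform. The resulting function $\mu$ describes every small sausage around the path.

\subsection{The density $\mu$ and the tube formula}
Put $M_n(t):=\int Q_n(x,t)\D x$. The path is bounded and uniformly continuous, so $J_n$ is almost surely a bounded function of $x$ with bounded support. Thus $M_n$ is a polynomial in $1/(t-c_n)$ without constant term. Define the entire function
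\begin{equation}\label{mun}
\mu_n(a):=\frac1{2\pi\I}\oint e^{az}M_n(z)\D z,
\end{equation}
where the contour is any positively oriented circle enclosing $c_n$.

Fix $\alpha\in(0,1)$. Choose $\vartheta$ with $\alpha(1+\vartheta)<1$, and put $R_n:=(1+\vartheta)n$. Lemmas \ref{cancel} and \ref{mart} give
\begin{equation}\label{incr}
\|M_{n+1}(z)-M_n(z)\|_2\le Ce^{-n}\qquad(|z|\ge R_{n+1},\ n\ge n_0).
\end{equation}
Also $\|M_{n_0}(z)\|_2\le C$ for $|z|\ge R_{n_0}$. Integrating over $|z|=R_{n+1}$, we obtain
\begin{equation}\label{muincr}
\Big\|\sup_{|a|\le a_0}|\mu_{n+1}(a)-\mu_n(a)|\Big\|_2\le Cne^{a_0R_{n+1}-n}\qquad(0\le a_0\le\alpha).
\end{equation}
The right-hand side is summable in $n$, and $\alpha$ is arbitrary. This proves the following.

\begin{prop}
The functions $\mu_n$ converge locally uniformly on $\{|a|<1\}$, almost surely and in $L^2$, to a holomorphic function $\mu$.
\end{prop}

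\begin{theorem}\label{sausage}
Let $0<\alpha<1$. For every $\e>0$ and every compact nonpolar set $F\subset\overline D(0,\e)$,
\[
\bigg\||A+F|-\int_0^\alpha(\capa F)^a\mu(a)\D a\bigg\|_2\le C_\alpha(\e^\alpha+\e^2).
\]
Moreover, $\mu(0)=\pi T$.
\end{theorem}

\begin{proof}
For $\e$ bounded below, both terms have norm at most $C(1+\e)^2$. So let $\e$ be small. Put $L=\log(1/\e)$ and $t=-\log\capa F\ge L$. Let $\ell$ be the largest integer with $R_\ell\le L-1$. Then $e^{-\ell}\le C\e^\alpha$ and $\e e^\ell\le\delta_0$.

\smallskip
\emph{Step} 1: \emph{Comparison with $M_\ell(t)$.} Let $\chi(x)$ be the indicator of the event $A\cap(x-F)\ne\emptyset$, so that $|A+F|=\int\chi$. For $n_0\le n\le\ell$ put
\[
Y_n(x):=\E[\chi(x)\mid\G_n^x]-Q_n(x,t)\quad(x\in X_n),
\]
and put $Y_n=0$ off $X_n$. By Lemma \ref{hitting} and \eqref{Jmom}, $\E|Y_n(x)|^2\le Cn\e^2e^{2n}\psi(x)$. By Lemma \ref{mart}$(b)$, $\E[Y_{n+1}(x)\mid\G_n^x]=Y_n(x)$ on $X_n$ for $n<\ell$. Lemma \ref{cancel} then gives $\|\int Y_{n+1}-\int Y_n\|_2\le C\e\sqrt n$. Since $\|\int Y_{n_0}\|_2\le C\e$, we get $\|\int Y_\ell\|_2\le C\ell^2\e$. One more application of Lemma \ref{cancel}, to $\chi$ at level $\ell$, yields
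\[
\big\||A+F|-M_\ell(t)\big\|_2\le Ce^{-\ell}+C\ell^2\e\le C\e^\alpha .
\]

\emph{Step} 2: \emph{Comparison with $\mu_\ell$.} For $n_0\le n<\ell$ write $\Delta_n=M_{n+1}-M_n$. This function is holomorphic on $\{|z|\ge R_{n+1}\}$ and vanishes at infinity. By \eqref{mun} and Cauchy's formula,
\[
\Delta_n(t)-\int_0^\alpha e^{-at}(\mu_{n+1}-\mu_n)(a)\D a=\frac1{2\pi\I}\oint_{|z|=R_{n+1}}\Delta_n(z)\frac{e^{-\alpha(t-z)}}{t-z}\D z .
\]
On the contour $|t-z|\ge1$. By \eqref{incr}, the norm of the right-hand side is at most $Cne^{\alpha R_{n+1}-n}\e^\alpha$. The same argument applies to $M_{n_0}$. Summing over $n$, we find $\|M_\ell(t)-\int_0^\alpha e^{-at}\mu_\ell(a)\D a\|_2\le C\e^\alpha$.

\smallskip
\emph{Step} 3: \emph{Comparison with $\mu$.} For $n\ge\ell$ and $0\le a\le\alpha$ we have $a(R_{n+1}-t)\le\alpha(R_{n+1}-L+1)$. So \eqref{muincr} gives
\[
\bigg\|\int_0^\alpha e^{-at}(\mu_{n+1}-\mu_n)(a)\D a\bigg\|_2\le Cne^{\alpha R_{n+1}-n}\e^\alpha,
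\]
which is again summable. This proves the estimate.

Taking discs for $F$, we see that $\log(1/\e)|A_\e|\to\mu(0)$ in $L^2$. This quantity is known to converge in probability to $\pi T$; see \cite{LG1,LG3}.
\end{proof}

\begin{remark}\label{legall}
Expanding the integral gives $|A_\e|\sim\sum_{k\ge0}\mu^{(k)}(0)\,(\log(1/\e))^{-k-1}$. By uniqueness of asymptotic expansions, this is the expansion of \cite{LG3}. Thus the Taylor coefficients of $\mu$ are the renormalized self-intersection local times of the path, up to the choice of normalization.
\end{remark}

\subsection{Continuation of the geometric zeta functions}

\begin{theorem}\label{geom}
Let $A=B[0,1]\subset\R^N$. The following hold almost surely.

\smallskip
$(a)$ If $N=2$, there is a holomorphic function $\mu$ on the unit disc, with $\mu(0)=\pi$, such that for every $\alpha\in(0,1)$ the function
\[
\tilde\zeta_A(s)-\int_0^\alpha\frac{\mu(a)}{s-2+a}\D a
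\]
extends holomorphically to $\{\re s>2-\alpha\}$. In particular, $\zeta_A$ and $\tilde\zeta_A$ extend holomorphically to $\Dom$, and
\[
\tilde\zeta_A(\sigma+\I0)-\tilde\zeta_A(\sigma-\I0)=-2\pi\I\,\mu(2-\sigma)\qquad(1<\sigma<2).
\]

$(b)$ If $N\ge3$, then $\zeta_A$ and $\tilde\zeta_A$ extend meromorphically to $\{\re s>1\}$. Their only pole there is $s=2$, and it is simple.
\end{theorem}

\begin{proof}
$(a)$ Let $r(\e)=|A_\e|-\int_0^\alpha\e^a\mu(a)\D a$. By Theorem \ref{sausage} and Fubini's theorem, $\int_0^1\e^{\sigma-3}|r(\e)|\D\e<\infty$ almost surely for all $\sigma>2-\alpha$. Since $\int_0^1\e^{s-3+a}\D\e=1/(s-2+a)$, the first claim follows for rational $\alpha$, and hence for all $\alpha$. Near $(2-\alpha,2]$, the integral over $a$ differs from $-\mu(2-s)\log(s-2)$ by a holomorphic function. This gives the jump. For $\zeta_A$, use \eqref{funceq}.

$(b)$ Let $V(t)$ be the volume of the sausage of radius $1$ up to time $t$. As $t\to\infty$ we have $\E V(t)=v_Nt+O(\sqrt t)$ with $v_N>0$ \cite{Spi,Get}, and $\operatorname{Var}V(t)=O(t\log t)$ \cite{LG2}. By scaling,
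\[
\big\||A_\e|-v_N\e^{N-2}\big\|_2\le C\e^{N-1}\sqrt{\log(2/\e)}\qquad(\e\le1).
\]
As in $(a)$, it follows that $\tilde\zeta_A(s)-v_N/(s-2)$ is holomorphic on $\{\re s>1\}$.
\end{proof}

\begin{remark}
In the plane, $s=2$ is a logarithmic branch point. In Theorem \ref{sausage} the segment $(1,2]$ plays the part of the set of complex dimensions, and $\mu(2-s)$ plays the part of the residue at $s$.
\end{remark}

\section{Spectral zeta functions and eigenvalues of Brownian drums}\label{sec:drum}

The goal of this section is to prove \eqref{factor} and \eqref{WB}. Here $N=2$, $U$ is any open disc containing $A$, and $\Omega=U\setminus A$. Since $|A|=0$, we have $|\Omega|=|U|$.

\subsection{Continuation of the spectral zeta function}
Let $\beta$ be the trace of a planar Brownian bridge from $0$ to $0$ of duration $2$, independent of $B$. Write $\E_\beta$ for expectation over $\beta$ alone, and put
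\[
\kappa(a):=\E_\beta\big[(\capa\beta)^a\big].
\]
We have $\frac14\diam\beta\le\capa\beta\le\diam\beta$, and $\diam\beta$ has moments of all positive and negative orders. So $\kappa$ is entire, and it is positive on $\R$.

\begin{theorem}\label{spec}
Let $A=B[0,1]\subset\R^2$. Almost surely, for every $U$ and every $\alpha\in(0,1)$,
\begin{equation}\label{specformula}
2\pi\Gamma(s/2)\,\zeta_\Omega(s)=\frac{|U|}{s-2}-\int_0^\alpha\frac{\kappa(a)\mu(a)}{s-2+a}\D a+H_\alpha(s),
\end{equation}
where $H_\alpha$ is holomorphic on $\{\re s>2-\alpha\}$ and bounded on its closed vertical strips. In particular, $\zeta_\Omega$ extends holomorphically to $\Dom$, and \eqref{factor} holds.
\end{theorem}

\begin{proof}
For a bounded open set $V$, the Dirichlet heat trace $Z_V(\theta)=\sum_je^{-\lambda_j\theta}$ satisfies
\[
4\pi\theta Z_V(\theta)=\E_\beta\big|\{x:x+\sqrt\theta\beta\subset V\}\big| .
\]
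For $V=U$ this is $|U|+O(\sqrt\theta)$. A loop $x+\sqrt\theta\beta$ that meets $A$ lies in $U$, unless its diameter is at least the distance from $A$ to $\partial U$. The latter event has probability $O(e^{-c/\theta})$. Hence
\begin{equation}\label{heat}
4\pi\theta\big(Z_U(\theta)-Z_\Omega(\theta)\big)=\E_\beta|A-\sqrt\theta\beta|+O(e^{-c/\theta}),
\end{equation}
with constants depending on $A$ and $U$.

Apply Theorem \ref{sausage} to $F=-\sqrt\theta\beta$, and average over $\beta$. For $\theta\le1$ we obtain
\[
4\pi\theta Z_\Omega(\theta)=|U|-\int_0^\alpha\theta^{a/2}\kappa(a)\mu(a)\D a+r(\theta)+O(\sqrt\theta),
\]
where $r$ does not depend on $U$ and $\|r(\theta)\|_2\le C\theta^{\alpha/2}$. Almost surely, $\int_0^1\theta^{\sigma/2-2}|r(\theta)|\D\theta<\infty$ for all $\sigma>2-\alpha$. Now insert this expansion into $\Gamma(s/2)\zeta_\Omega(s)=\int_0^\infty\theta^{s/2-1}Z_\Omega(\theta)\D\theta$. The range $\theta\ge1$ contributes an entire function that is bounded on vertical strips. This gives \eqref{specformula}.

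Finally, $(\kappa(2-s)-\kappa(a))/(s-2+a)$ and $(1/\Gamma(s/2)-1)/(s-2)$ are entire in $s$. So \eqref{factor} follows from \eqref{specformula} and Theorem \ref{geom}$(a)$.
\end{proof}

Since $\kappa>0$ on $[0,1)$, the jump of $\zeta_\Omega$ determines $\mu$. In view of Remark \ref{legall}, we obtain an inverse spectral result.

\begin{cor}
Almost surely, the spectrum of $\Omega$ determines $\mu$. It therefore determines $\tilde\zeta_A$ up to a function holomorphic on $\{\re s>1\}$, as well as every coefficient in Le Gall's expansion of $|A_\e|$.
\end{cor}

\subsection{Local statistics as functions of the scale}
Formula \eqref{specformula} allows $\zeta_\Omega$ to grow exponentially on vertical lines. It therefore controls $\Nn_\Omega$ only after smoothing. The next lemma shows that the smoothing loses very little.

Let $f$ be a Borel function on the compact subsets of $\overline D(0,1)$, with $|f|\le1$ and $f(\emptyset)=0$. Put
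\[
W_f(t):=\int_{\R^2}f\big(e^t(A-x)\cap\overline D(0,1)\big)\D x .
\]

\begin{lemma}\label{analytic}
There are constants $\Lambda\ge3$ and $C$, independent of $f$, with the following property. For every large $n$ there is a random holomorphic function $\Phi$ on $\Sigma_n:=\{\re t>\Lambda n,\ |\im t|<2\}$ such that
\[
\E\sup_{\Sigma_n}|\Phi|\le Cn,\qquad \E|W_f(t)-\Phi(t)|\le Ce^{-n}\quad\text{for real }t>\Lambda n .
\]
\end{lemma}

\begin{proof}
Fix $x\in X_n$ and a real $t>3n$. Put $r=e^{-t}$ and $\tau=t-c_n$. Consider an $n$-crossing at $x$ with endpoints $(y,y')$ and weight $w$. Its \emph{legs} are its successive pieces that run from $\partial D(x,r)$ to $\partial D(x,2r)$, translated by $-x$ and dilated by $1/r$. The integrand of $W_f(t)$ at $x$ is a function of the legs of all the crossings, and this function does not depend on $t$.

\smallskip
\emph{Step} 1: \emph{The law of the legs.} Let $\un$ be the uniform probability measure on $\partial D(x,r)$. For $r<|z-x|\le\rho_{n+1}$, let $\mathsf H_z$ be the hitting law of this circle for the unkilled motion from $z$. Let $\mathsf H_z'$ be the corresponding measure for the motion killed at $T$ or on leaving $D(x,\rho_n)$. Its mass is $g(|z-x|)/g(r)$.

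Before hitting the circle, the unkilled motion spends expected time $O(rt)$ in $D(x,\sqrt r)$. So killing occurs in that disc with probability $O(rt)$. From any point outside it, the hitting law is $(1+O(\sqrt r))\un$. By the strong Markov property at the killing time,
\begin{equation}\label{kernel}
\mathsf H'_z=\mathsf H_z-\Big(1-\frac{g(|z-x|)}{g(r)}\Big)\un+O(\sqrt r)
\end{equation}
in total variation. Here $g(r)=\tau+O(r)$ and $g(2r)=\tau-\log2+O(r)$. Also $r/\rho_n\le\sqrt r$.

The density at $y'$ of exiting from $z$ without hitting $\partial D(x,r)$ is $h(z,y')-\int h(v,y')\,\mathsf H_z'(\mathrm dv)$. Using \eqref{harnack} and \eqref{kernel}, we obtain the following, each with error $O(\sqrt r)$.
\begin{itemize}
\item From $y$, the first leg starts according to $(g(\rho_{n+1})/\tau)\,\un$. The density of exiting at $y'$ with no leg is $h(y,y')-g(\rho_{n+1})/\tau$.
\item From $z\in\partial D(x,2r)$, the next leg starts according to $\mathsf H_z-(\log2/\tau)\,\un$. The density of exiting at $y'$ with no further leg is $\log2/\tau$.
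\end{itemize}
Each leg is killed with probability $O(r^2)$, and a crossing has $O(1)$ legs on average. Even given $y'=\dagger$, killing inside a leg thus has probability $O(r^2/\rho_n^2)$.

We now use the rescaled picture, in which $\un$ and $\mathsf H_z$ do not depend on $t$. Let $\mathsf P_v$ be the law of an unkilled Brownian path $\omega$ from $v$, stopped at its first point $\omega^+$ of modulus $2$. Define a measure $\Theta_\tau$ on finite sequences of legs as follows. The empty sequence has mass $1-w/\tau$. On sequences of length $l\ge1$, the measure is
\[
\frac{w\log2}{\tau^2}\,\un(\mathrm dv_1)\,\mathsf P_{v_1}(\mathrm d\omega_1)\prod_{i=2}^l\Big(\mathsf H_{\omega_{i-1}^+}-\frac{\log2}{\tau}\,\un\Big)(\mathrm dv_i)\,\mathsf P_{v_i}(\mathrm d\omega_i).
\]
The true and the approximate kernels between consecutive legs both have mass at most $1-c/\tau$. Replace the factors one at a time, sum over $l$, and divide by $h(y,y')$. This shows that the conditional law of the legs is within $Ct^2e^{-t/2}$ of $\Theta_\tau$ in total variation.

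\smallskip
\emph{Step} 2: \emph{Complex scales.} The formula for $\Theta_\tau$ makes sense for complex $\tau$. Let $|\im\tau|<2$ and let $\re\tau$ be large. For $|z|=2$, the density $p$ of $\mathsf H_z$ with respect to $\un$ is at least $1/3$. Hence
\[
\Big|p-\frac{\log2}\tau\Big|\le p-\log2\,\re\frac1\tau+\frac2{|\tau|^2}\le p-\frac1{2\re\tau}.
\]
So the sum over $l$ converges locally uniformly, $\Theta_\tau$ is holomorphic in $\tau$, and its total variation is at most $1+C/\re\tau$. Choose $\Lambda$ so large that this is at most $e^{c_*/n}$ for $t\in\Sigma_n$.

Let $\Phi(x,t)$ be the integral of our function of the legs against the product of the measures $\Theta_\tau$ of the $J=J_n(x)$ crossings. It is holomorphic on $\Sigma_n$ and bounded by $e^{c_*J/n}\mathbf 1_{J\ge1}$. For real $t$, it differs from the conditional expectation of the integrand of $W_f(t)$ given $\G_n^x$ by at most $CJe^{c_*J/n}t^2e^{-t/2}$. Put $\Phi(t)=\int_{X_n}\Phi(x,t)\D x$. Both claims now follow from \eqref{Jmom} and Lemma \ref{cancel}, since $nt^2e^{-t/2}\le Ce^{-n}$ for $t>3n$.
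\end{proof}

\subsection{The Weyl--Berry law}
For a bounded open set $V\subset\R^2$, put
\[
\mathcal R_V(t):=|V|-4\pi e^{-2t}\Nn_V(e^{2t}).
\]
This quantity is additive over the components of $V$. We shall use the estimate of Netrusov and Safarov \cite[Theorem 1.8]{NS}:
\[
|\mathcal R_V(t)|\le Ce^{-t}\int_0^{e^t}\big|\{x\in V:d(x,\partial V)<1/v\}\big|\D v .
\]
It implies that $|\mathcal R_V(t)|\le C|V|$ and that, for every $\ell>0$,
\begin{equation}\label{NSbound}
|\mathcal R_V(t)|\le C\big|\{x\in V:d(x,\partial V)<\ell\}\big|+Ce^{-t}|V|/\ell .
\end{equation}

\begin{lemma}\label{local}
For each $L\ge1$ there is a function $f$ as above such that, for all $t\ge L$,
\[
|\mathcal R_\Omega(t)-CW_f(t-L)|\le Y_L(t)+C_Ue^{-L/2}.
\]
Here $C$ is an absolute constant, and $Y_L(t)\ge0$ is independent of the choice of $U$ and satisfies $\E Y_L(t)\le C(e^{-cL}+e^{2(L-t)})$.
\end{lemma}

\begin{proof}
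Given a compact set $X$, let $V$ be the component of $0$ in $\R^2\setminus X$. Put $f(X)=\mathcal R_V(L)/(C|V|)$ if $V$ exists and has diameter less than $1$, and $f(X)=0$ otherwise. Let $r_0=e^{L-t}$, and let $\Omega'$ be the union of the components of $\R^2\setminus A$ of diameter less than $r_0$. Then $\Omega'\subset\Omega$. By scaling and additivity, $\mathcal R_{\Omega'}(t)=CW_f(t-L)$.

Apply \eqref{NSbound} to $\Omega\setminus\Omega'$ with $\ell=r_0e^{-L/2}$. The last term of \eqref{NSbound} and the points near $\partial U$ contribute at most $C_Ue^{-L/2}$. What remains is at most a constant times the area of $A_\ell\setminus\Omega'$. We take this as $Y_L(t)$.

Let $|x|>r_0$. For $x$ to lie in $A_\ell$, the path must hit in turn the circles about $x$ of radii $r_j=4^{-j}r_0\ge\ell$. It hits the first of them with probability at most $C\psi(x)$. Let $j\ge1$. Between the hitting times of the radii $r_j$ and $r_{j+1}$, the path surrounds $x$ by a loop inside $D(x,2r_j)$ with conditional probability at least $c$. In that case $x\in\Omega'\cup A$. Hence $\Pp(x\in A_\ell\setminus\Omega')\le Ce^{-cL}\psi(x)$, and we integrate over $x$.
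\end{proof}

We can now prove the main result of this section. Put
\[
\nu(a):=\frac{\kappa(a)\mu(a)}{\Gamma(2-a/2)}.
\]

\begin{theorem}\label{weyl}
There is a constant $\eta>0$ such that, for $A=B[0,1]\subset\R^2$, almost surely \eqref{WB} holds as $\lambda\to\infty$ for every disc $U\supset A$. In particular, for every $k\ge0$,
\[
\Nn_\Omega(\lambda)=\frac{|U|\lambda}{4\pi}-\frac{\lambda}{2\log\lambda}-\frac\lambda{4\pi}\sum_{j=1}^k\frac{2^{j+1}\nu^{(j)}(0)}{(\log\lambda)^{j+1}}+O\Big(\frac\lambda{(\log\lambda)^{k+2}}\Big).
\]
\end{theorem}

\begin{proof}
Define the bounded function
\[
S(t):=\mathcal R_\Omega(t)-\int_0^{3/4}e^{-at}\nu(a)\D a\quad(t\ge0),\qquad S(t):=0\quad(t<0).
\]
It suffices to prove that $S(t)=O(e^{-ct})$ almost surely, for a deterministic $c>0$. In this proof the constants implied by $O(\cdot)$ may depend on the path and on $U$. For large $t_0$ put
\[
\xi:=t_0/4,\qquad \varphi(u):=e^{-u^2}\frac{\sin\xi u}{\pi u}.
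\]
We estimate $S*\varphi(t_0)$ and $S(t_0)-S*\varphi(t_0)$ separately.

\smallskip
\emph{Step} 1: \emph{Low frequencies.} For $\re s>2$ we have $\int_\R e^{-st}\Nn_\Omega(e^{2t})\D t=\zeta_\Omega(s)/s$. The part $t<0$ of this integral is entire and bounded on vertical strips. Put $q(z)=1/\Gamma(2+z/2)$. By \eqref{specformula}, the Laplace transform $\hat S(z)=\int e^{-zt}S(t)\D t$ equals
\[
|U|\,\frac{1-q(z)}z+\int_0^{3/4}\kappa(a)\mu(a)\frac{q(z)-q(-a)}{z+a}\D a-q(z)H_{3/4}(2+z),
\]
plus an entire function bounded on vertical strips. Thus $\hat S$ is holomorphic on $\{\re z>-3/4\}$. By Stirling's formula, it is $O(e^{|\im z|})$ for $-1/2\le\re z\le1$. Moreover,
\[
\hat\varphi(z):=\int_\R e^{-zu}\varphi(u)\D u=\frac1{2\sqrt\pi}\int_{-\xi}^\xi e^{(z-\I y)^2/4}\D y .
\]
We may therefore move the line of integration in the inversion formula from $\re z=1$ to $\re z=-1/2$. This gives
\begin{equation}\label{low}
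S*\varphi(t_0)=\frac1{2\pi\I}\int_{\re z=-1/2}\hat S(z)\hat\varphi(z)e^{zt_0}\D z=O(e^{\xi-t_0/2})=O(e^{-t_0/4}).
\end{equation}

\emph{Step} 2: \emph{High frequencies.} Let $I=[7t_0/8,9t_0/8]$. For a function $F$ on $I$ put
\[
\mathcal TF:=F(t_0)-\int_IF(t)\varphi(t_0-t)\D t .
\]
If $F$ is holomorphic near the rectangle $I+\I[-1,1]$, then
\begin{equation}\label{high}
|\mathcal TF|\le Ce^{-\xi}\sup_{I+\I[-1,1]}|F| .
\end{equation}
To see this, split the sine into two exponentials, and move each contour to the half of the boundary of the rectangle on which that exponential decays. The residue at $t_0$ cancels $F(t_0)$. The horizontal sides contribute a factor $O(e^{-\xi})$, and the vertical sides a factor $O(e^{-t_0^2/64})$.

Apply Lemma \ref{local} with $L=t_0/2$. Then apply Lemma \ref{analytic} to the resulting $f$, with $n=\lfloor t_0/(4\Lambda)\rfloor$. The translate of the rectangle by $-L$ lies in $\Sigma_n$. Since $\int|\varphi|\le C\xi$, estimate \eqref{high} gives
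\[
\E\big|\mathcal T\big(W_f(\cdot-L)\big)\big|\le Cne^{-\xi}+C\xi e^{-n}.
\]
Consequently,
\[
|\mathcal T\mathcal R_\Omega|\le\Xi(t_0)+O(t_0e^{-t_0/4}),\qquad \E\,\Xi(t_0)\le Ce^{-ct_0},
\]
where $\Xi$ does not depend on $U$, and $c\in(0,1/8)$ is deterministic. By \eqref{high}, $\mathcal T$ applied to the integral in the definition of $S$ is $O(e^{-\xi})$. The part of $S*\varphi(t_0)$ coming from outside $I$ is $O(e^{-t_0^2/64})$. Together with \eqref{low}, this gives
\[
|S(t_0)|\le\Xi(t_0)+O(t_0e^{-t_0/4}).
\]

\emph{Step} 3: \emph{All values of $t$.} Let $t_j=(4/c)\log j$. Then $\sum_je^{ct_j/2}\,\E\,\Xi(t_j)\le C\sum_jj^{-2}<\infty$. So almost surely $S(t_j)=O(e^{-ct_j/2})$. The function $\Nn_\Omega$ is nondecreasing, and $t_{j+1}-t_j=O(e^{-ct_j/4})$. It follows that $S(t)=O(e^{-ct/4})$ for all $t$, which is \eqref{WB} with $\eta=c/8$.

The expansion follows from Taylor's formula for $\nu$ at $0$, since $\nu(0)=\pi$ when $A=B[0,1]$.
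\end{proof}

\section{Natural boundaries and hyperfractality}\label{sec:nat}

In this section $A=B[0,1]\subset\R^N$, with $N\ge2$. We show that the continuations obtained above cannot be pushed further to the left at any point.

\begin{theorem}\label{natural}
Almost surely, $\zeta_A$ and $\tilde\zeta_A$ have no meromorphic continuation across any point of the line $\{\re s=1\}$. If $N=2$, the same is true of $\zeta_\Omega$, for every disc $U\supset A$.
\end{theorem}

By \eqref{funceq}, it suffices to treat $\zeta_A$ (the \emph{geometric case}) and $\zeta_\Omega$ (the \emph{spectral case}). We write $Z$ for either function. By \eqref{heat}, and because the spectral zeta function of a disc is meromorphic on $\mathbb C$, changing $U$ changes $\zeta_\Omega$ by a meromorphic function. So we may take $U=D(0,1+\max_{[0,1]}|B|)$.

The idea is to find about $\rho^{-2}$ pieces of the path, each of diameter about $\rho$, that can be resampled independently and that contribute additively to $Z$. Each contribution carries the factor $\rho^s$. Their sum then fluctuates on the scale $\rho^{\re s-1}$.

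\subsection{Caged pieces of the path}
Let $p=(20,0,\dots,0)$.

\begin{defn}
A path $\omega:[0,3]\to\R^N$ from $0$ is \emph{caged} if the following hold.
\begin{itemize}
\item[(i)] $\omega[0,3]\subset D(0,50)$, $\omega[1,2]\subset D(p,1)$, and $|\omega(3)-p|>20$.
\item[(ii)] Every point of $\partial D(p,5)$ is within distance $1$ of $\omega[0,1]$.
\item[(iii)] If $N=2$, then $\omega[0,1]$ contains a loop in $\{2<|x-p|<5\}$ that surrounds $p$.
\end{itemize}
The restriction of $\omega$ to $[1,2]$ is its \emph{middle}, and the rest is its \emph{outer part}.
\end{defn}

A Brownian path is caged with positive probability, by the support theorem. Given this event and the outer part, the middle is a Brownian bridge conditioned to stay in $D(p,1)$.

For a caged path $\omega$, let $Z_\omega$ be the distance zeta function of its trace, with $\delta=10$, in the geometric case. In the spectral case, let it be the spectral zeta function of $D(0,100)\setminus\omega[0,3]$. By Theorems \ref{geom} and \ref{spec}, $Z_\omega$ is almost surely holomorphic on $\Dom$.

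The middle affects $Z_\omega$ only locally. In the geometric case, (ii) shows that every $x\notin D(p,5)$ is closer to $\omega[0,1]$ than to $D(p,1)$. In the spectral case, let $V_\omega$ be the component containing $D(p,2)$ of the complement of $\omega[0,1]\cap\{2\le|x-p|\le5\}$. By (iii), $V_\omega\subset D(p,5)$, and $\partial V_\omega\subset\omega[0,1]$. Hence, for $\re s>N$, $Z_\omega(s)$ is a function of the outer part plus
\begin{equation}\label{inner}
\int_{D(p,5)}d(x,\omega[0,3])^{s-N}\D x\qquad\text{or}\qquad\zeta_{V_\omega\setminus\omega[0,3]}(s),
\end{equation}
respectively.

\begin{lemma}\label{nondeg}
Let $\omega$ be a Brownian path conditioned to be caged. Let $\omega'$ have the same outer part and a conditionally independent middle. Then $\Delta:=Z_\omega-Z_{\omega'}$ is not identically zero with positive probability.
\end{lemma}

\begin{proof}
Fix a small $\epsilon>0$. By the support theorem, the following occurs with positive probability. The path $\omega$ avoids $D(p,1/4)$, while every point of $D(p,5)$ is within distance $\epsilon$ of $\omega'$.

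In the geometric case, the $s$-th roots of the two integrals \eqref{inner} then have limits at least $1/4$ and at most $\epsilon$ as $s\to+\infty$. In the spectral case, the first eigenvalue of $V_\omega\setminus\omega[0,3]$ is at most that of $D(p,1/4)$. The components of $V_\omega\setminus\omega'[0,3]$ are simply connected and have inradius at most $\epsilon$. Their eigenvalues are therefore at least $c/\epsilon^2$ \cite{Hay}. In both cases the two functions differ if $\epsilon$ is small.
\end{proof}

\subsection{Isolated blocks}
Let $\rho=e^{-n}$, where $n$ is now a large real number. Divide $[0,1]$ into consecutive \emph{blocks} of duration $3\rho^2$, leaving a shorter interval at the end. Brownian rescaling turns block $i$ into a path $\omega_i$ on $[0,3]$. Let $p_i$ be the point corresponding to $p$.

Delete from $B$ the middles of all caged blocks, and call what is left the \emph{visible path}. A caged block $i$ is \emph{isolated} if the visible path before and after it avoids $\overline D(p_i,15\rho)$. Let $\mathcal H$ be the $\sigma$-field generated by the set of caged blocks, the visible path, and the middles of the caged blocks that are not isolated. Given $\mathcal H$, the middles of the isolated blocks are independent conditioned bridges.

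\begin{lemma}\label{additive}
Almost surely, on $\Dom$,
\[
Z(s)=Z_0(s)+\rho^s\sum_{i\ \mathrm{isolated}}Z_{\omega_i}(s),
\]
where $Z_0$ is holomorphic and $\mathcal H$-measurable.
\end{lemma}

\begin{proof}
Each deleted middle lies within $2\rho$ of its visible endpoints. So if block $i$ is isolated, the whole path outside this block avoids $D(p_i,13\rho)$. In particular, the balls $D(p_i,5\rho)$ of the isolated blocks are disjoint.

In the geometric case, a point of $D(p_i,5\rho)$ is within $6\rho$ of block $i$ and at distance at least $8\rho$ from the rest of the path. By (ii), the distance to $A$ from a point outside all these balls does not depend on the isolated middles.

In the spectral case, the radius of $U$ is $\mathcal H$-measurable by (iii). The set $\Omega$ is the disjoint union of the rescaled copies of $V_{\omega_i}\setminus\omega_i[0,3]$, with $i$ isolated, and an $\mathcal H$-measurable open set.

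In both cases, for $\re s>N$, $Z(s)$ is $\rho^s$ times the sum of the terms \eqref{inner}, plus an $\mathcal H$-measurable term. Hence $Z_0$ is $\mathcal H$-measurable on $\{\re s>N\}$. So is its continuation to $\Dom$.
\end{proof}

\begin{lemma}\label{many}
Let $\mathcal O$ be a set of outer parts of caged paths that has positive probability. With probability tending to $1$ as $n\to\infty$, at least $\rho^{-2}n^{-3}$ blocks are isolated and have their outer part in $\mathcal O$.
\end{lemma}

\begin{proof}
We use a localization in time that goes back to Dvoretzky and Erd\H os \cite{DE}. Consider the $m_0\sim\rho^{-2}/9$ blocks contained in $[1/3,2/3]$. Let $\chi_i$ be the indicator of the following event: block $i$ is caged, its outer part is in $\mathcal O$, and the entire path before and after it avoids $\overline D(p_i,15\rho)$. Such a block is isolated. Define $\chi_i'\ge\chi_i$ in the same way, but require avoidance only during a time $n^{-3}$ on each side of the block.

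The past and the future of the block, seen from its endpoints, are Brownian motions independent of each other and of $\omega_i$. They start at distances $y\rho$ from $p_i$, with $y\in[20,70]$. Such a motion avoids the ball for a time $v\in[n^{-3},1]$ with probability
\[
(1+o(1))\frac{\log(y/15)}n\quad(N=2),\qquad (1+o(1))\big(1-(15/y)^{N-2}\big)\quad(N\ge3),
\]
uniformly in $y$ and $v$; see \cite{Hunt,PS}. Hence $q:=\E\chi_i'\ge c/n^2$, and $\E\chi_i=(1+o(1))q$ uniformly in $i$.

The variables $\chi_i'$ and $\chi_j'$ are independent when the blocks are more than $2n^{-3}$ apart. So $\operatorname{Var}\sum\chi_i'\le Cm_0^2n^{-3}q=o((m_0q)^2)$. Also $\E\sum(\chi_i'-\chi_i)=o(m_0q)$. It follows that $\sum\chi_i/(m_0q)\to1$ in probability.
\end{proof}

\subsection{Proof of Theorem \ref{natural}}
Fix a rational number $\tau\ne0$ and a number $\sigma\in(0,|\tau|)$, and put $s_0=1+\sigma+\I\tau$. The closed disc of radius $\sigma$ about $s_0$ lies in $\Dom$, except for the point $1+\I\tau$. Write $a_k(F)$ for the $k$-th Taylor coefficient of $F$ at $s_0$. We shall prove that almost surely
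\begin{equation}\label{radius}
\limsup_{k\to\infty}|a_k(Z)|^{1/k}\ge1/\sigma .
\end{equation}
It follows that $Z$ has no holomorphic continuation to a neighborhood of $1+\I\tau$. These points are dense in the line, while poles are isolated, so \eqref{radius} proves the theorem.

Let $\Delta$ be as in Lemma \ref{nondeg}. A nonzero holomorphic function on $\Dom$ has only countably many zeros. By Fubini's theorem, $\Pp(\Delta(s_0-\sigma')\ne0)>0$ for almost every $\sigma'\in(0,\sigma)$. Fix such a $\sigma'$. For each $k$ take $n=k/\sigma'$ and $\rho=e^{-n}$. For $F$ holomorphic on $\Dom$,
\begin{equation}\label{taylor}
a_k(\rho^sF)=\rho^{s_0}\frac{(-n)^k}{k!}\,\mathcal L_kF,\qquad
\mathcal L_kF:=\sum_{l=0}^k\frac{k!}{(k-l)!\,k^l}\,(-\sigma')^la_l(F).
\end{equation}
The factors $k!/((k-l)!\,k^l)$ lie in $[0,1]$ and tend to $1$. By dominated convergence, $\mathcal L_kF\to F(s_0-\sigma')$. Applying this to $\Delta$, we find $b>0$, $k_0$, and a set $\mathcal O$ of outer parts of positive probability such that
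\begin{equation}\label{spread}
\Pp\big(|\mathcal L_k\Delta|>b\mid\text{outer part}\big)\ge b\qquad\text{on }\mathcal O,\text{ for all }k\ge k_0 .
\end{equation}

We use the Kolmogorov--Rogozin inequality \cite{Rog} in the following form. Let $X_i$ be independent complex random variables, with independent copies $X_i'$. If $\Pp(|X_i-X_i'|>b)\ge b$ for at least $M$ indices $i$, then
\[
\sup_z\Pp\Big(\Big|\sum_iX_i-z\Big|\le r\Big)\le C_b\,\frac{1+r}{\sqrt M}.
\]
This follows from the real case, applied to either the real or the imaginary parts.

Apply this inequality conditionally on $\mathcal H$ to the variables $X_i=\mathcal L_kZ_{\omega_i}$, with $i$ isolated. By \eqref{spread} and Lemma \ref{many}, we may take $M\ge\rho^{-2}n^{-3}$ with probability tending to $1$. For $r=\rho^{-1}n^{-2}$ the bound is then $O(n^{-1/2})$. By Lemma \ref{additive} and \eqref{taylor}, with probability tending to $1$,
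\[
|a_k(Z)|\ge\rho^{1+\sigma}\,\frac{n^k}{k!}\,\rho^{-1}n^{-2}=e^{-k\sigma/\sigma'}\,\frac{(k/\sigma')^{k-2}}{k!}.
\]
This inequality therefore holds for infinitely many $k$ almost surely. By Stirling's formula, $\limsup|a_k(Z)|^{1/k}\ge e^{1-\sigma/\sigma'}/\sigma'$. Letting $\sigma'$ increase to $\sigma$ along a sequence of admissible values gives \eqref{radius}. \qed

\subsection{Consequences and remaining questions}
For $N\ge3$, Theorems \ref{geom} and \ref{natural} describe the distance zeta function of the Brownian trace on its whole domain of existence. It has one simple pole, at the dimension $2$, and a natural boundary at half of that dimension. The trace thus has no nonreal complex dimension. It is nevertheless fractal in the sense of \cite{LRZ1}, through the clause on natural boundaries. In the plane the pole is replaced by a branch point, and both the branch point and the natural boundary can be heard.

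Theorem \ref{natural} shows that the range $\alpha<1$ in Theorem \ref{sausage} and the half-plane in Theorem \ref{spec} are optimal. By contrast, the exponent $\eta$ in \eqref{WB} is not explicit and we do not claim that it is sharp. We do not know whether the error there is $O(\lambda^{1/2+\epsilon})$ for every $\epsilon>0$. The spectral results are also confined to the plane. In dimension three a Brownian path encloses no domain, so the arguments for Lemmas \ref{local} and \ref{additive} do not apply to the spectrum.

\begin{thebibliography}{LRZ2}

\bibitem[AHS]{AHS} E. A\"id\'ekon, Y. Hu and Z. Shi, Points of infinite multiplicity of planar Brownian motion: measures and local times, \emph{Ann. Probab.} \textbf{48} (2020), 1785--1825.

\bibitem[BBK]{BBK} R. F. Bass, K. Burdzy and D. Khoshnevisan, Intersection local time for points of infinite multiplicity, \emph{Ann. Probab.} \textbf{22} (1994), 566--625.

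\bibitem[BBH]{BBH} M. van den Berg, E. Bolthausen and F. den Hollander, Heat content and inradius for regions with a Brownian boundary, \emph{Potential Anal.} \textbf{41} (2014), 501--515.

\bibitem[Ber]{Ber} M. V. Berry, Distribution of modes in fractal resonators, in: \emph{Structural Stability in Physics}, Springer, Berlin, 1979, 51--53.

\bibitem[BC]{BC} J. Brossard and R. Carmona, Can one hear the dimension of a fractal?, \emph{Comm. Math. Phys.} \textbf{104} (1986), 103--122.

\bibitem[CCH]{CCH} P. H. A. Charmoy, D. A. Croydon and B. M. Hambly, Central limit theorems for the spectra of classes of random fractals, \emph{Trans. Amer. Math. Soc.} \textbf{369} (2017), 8967--9013.

\bibitem[Cex]{Cex} \emph{Counterexamples to the modified Weyl--Berry conjecture on simply connected fractal drums}, preprint, 2026, arXiv:2612.17027.

\bibitem[DE]{DE} A. Dvoretzky and P. Erd\H os, Some problems on random walk in space, in: \emph{Proc. Second Berkeley Symposium}, 1951, 353--367.

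\bibitem[Get]{Get} R. K. Getoor, Some asymptotic formulas involving capacity, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{4} (1965), 248--252.

\bibitem[Gui]{Gui} T. Guillaume, The inradius law for the cavities of planar Brownian motion, with applications to the Wiener sausage, preprint, 2026, arXiv:2606.11248.

\bibitem[HL]{HL} B. M. Hambly and M. L. Lapidus, Random fractal strings: their zeta functions, complex dimensions and spectral asymptotics, \emph{Trans. Amer. Math. Soc.} \textbf{358} (2006), 285--314.

\bibitem[Hay]{Hay} W. K. Hayman, Some bounds for principal frequency, \emph{Applicable Anal.} \textbf{7} (1978), 247--254.

\bibitem[Hun]{Hunt} G. A. Hunt, Some theorems concerning Brownian motion, \emph{Trans. Amer. Math. Soc.} \textbf{81} (1956), 294--319.

\bibitem[Jeg]{Jeg} A. Jego, Planar Brownian motion and Gaussian multiplicative chaos, \emph{Ann. Probab.} \textbf{48} (2020), 1597--1643.

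\bibitem[JLQ]{JLQ} A. Jego, T. Lupu and W. Qian, Conformally invariant fields out of Brownian loop soups, preprint, 2023.

\bibitem[Kac]{Kac} M. Kac, Probabilistic methods in some problems of scattering theory, \emph{Rocky Mountain J. Math.} \textbf{4} (1974), 511--537.

\bibitem[Kah]{Kah} J.-P. Kahane, \emph{Some Random Series of Functions}, 2nd ed., Cambridge Univ. Press, 1985.

\bibitem[Lap]{Lap} M. L. Lapidus, Fractal drum, inverse spectral problems for elliptic operators and a partial resolution of the Weyl--Berry conjecture, \emph{Trans. Amer. Math. Soc.} \textbf{325} (1991), 465--529.

\bibitem[LP]{LP} M. L. Lapidus and C. Pomerance, The Riemann zeta-function and the one-dimensional Weyl--Berry conjecture for fractal drums, \emph{Proc. London Math. Soc.} \textbf{66} (1993), 41--69.

\bibitem[LRZ1]{LRZ1} M. L. Lapidus, G. Radunovi\'c and D. \v Zubrini\'c, Distance and tube zeta functions of fractals and arbitrary compact sets, \emph{Adv. Math.} \textbf{307} (2017), 1215--1267; arXiv:1506.03525.

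\bibitem[LRZ2]{LRZ2} M. L. Lapidus, G. Radunovi\'c and D. \v Zubrini\'c, \emph{Fractal Zeta Functions and Fractal Drums}, Springer, 2017.

\bibitem[LvF]{LvF} M. L. Lapidus and M. van Frankenhuijsen, \emph{Fractal Geometry, Complex Dimensions and Zeta Functions}, 2nd ed., Springer, 2013.

\bibitem[LG1]{LG1} J.-F. Le Gall, Sur la saucisse de Wiener et les points multiples du mouvement brownien, \emph{Ann. Probab.} \textbf{14} (1986), 1219--1244.

\bibitem[LG2]{LG2} J.-F. Le Gall, Fluctuation results for the Wiener sausage, \emph{Ann. Probab.} \textbf{16} (1988), 991--1018.

\bibitem[LG3]{LG3} J.-F. Le Gall, Wiener sausage and self-intersection local times, \emph{J. Funct. Anal.} \textbf{88} (1990), 299--341.

\bibitem[LG4]{LG4} J.-F. Le Gall, On the connected components of the complement of a two-dimensional Brownian path, in: \emph{Random Walks, Brownian Motion, and Interacting Particle Systems}, Birkh\"auser, 1991, 323--338.

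\bibitem[Mou]{Mou} T. S. Mountford, On the asymptotic number of small components created by planar Brownian motion, \emph{Stochastics Stochastics Rep.} \textbf{28} (1989), 177--188.

\bibitem[NS]{NS} Yu. Netrusov and Yu. Safarov, Weyl asymptotic formula for the Laplacian on domains with rough boundaries, \emph{Comm. Math. Phys.} \textbf{253} (2005), 481--509.

\bibitem[PS]{PS} S. C. Port and C. J. Stone, \emph{Brownian Motion and Classical Potential Theory}, Academic Press, 1978.

\bibitem[Rog]{Rog} B. A. Rogozin, On the increase of dispersion of sums of independent random variables, \emph{Theory Probab. Appl.} \textbf{6} (1961), 97--99.

\bibitem[Spi]{Spi} F. Spitzer, Electrostatic capacity, heat flow, and Brownian motion, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{3} (1964), 110--121.

\bibitem[Wer]{Wer} W. Werner, Sur la forme des composantes connexes du compl\'ementaire de la courbe brownienne plane, \emph{Probab. Theory Related Fields} \textbf{98} (1994), 307--337.

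\end{thebibliography}

\end{document}
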